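\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\S{\mathcal{S}}
\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\e{\mathbb{E}}
\def\eps{\epsilon}
\DeclareMathOperator\inv{inv}
\DeclareMathOperator\st{st}
\DeclareMathOperator\Des{Des}

\title{The regularity of growth rates for consecutive patterns\\ in the Mallows distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Crane, DeSalvo and Elizalde proved that the probability that a Mallows($q$) permutation avoids a consecutive pattern has an exponential growth rate. We study how this rate depends on $q$. For every pattern of length at least $3$, it is infinitely differentiable on $(0,\infty)$ and analytic away from $q=1$, and the probability obeys an asymptotic formula that holds uniformly across $q=1$ with all its derivatives. The $k$th Taylor coefficient of the growth rate in $\log q$ is at most $(Ck/\log k)^k$ in absolute value. This bound is optimal: at $q=1$ it is attained, up to the value of $C$, by monotone patterns and by non-overlapping patterns starting with $1$. When occurrences receive a weight $u\ge0$, it is attained by every pattern for almost every $u$, and the growth rate fails to be analytic in $(q,u)$ exactly on the line $q=1$. We also prove the conjecture of Crane, DeSalvo and Elizalde that the growth rate of $12\dots m$ is strictly increasing in $q$.
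\end{abstract}

\section{Introduction}\label{sec:intro}

Write $\S_n$ for the set of permutations of $\{1,\dots,n\}$. For a word $w$ with distinct real letters, let $\st(w)$ be the permutation whose entries are in the same relative order. An {\em occurrence} of the {\em consecutive pattern} $\sigma\in\S_m$ in $w$ is a window $w_i\dots w_{i+m-1}$ with $\st(w_i\dots w_{i+m-1})=\sigma$. We let $c_\sigma(w)$ be the number of occurrences, and say that $w$ {\em avoids} $\sigma$ if there are none. The set of permutations in $\S_n$ avoiding $\sigma$ is $\S_n(\sigma)$.

These sets were first studied systematically by Elizalde and Noy \cite{EliNoy}. Elizalde \cite{Eli} showed that $(|\S_n(\sigma)|/n!)^{1/n}$ converges. Ehrenborg, Kitaev and Perry \cite{EKP} used an integral operator to prove that $|\S_n(\sigma)|/n!=\alpha\rho^n(1+O(\theta^n))$ with $\theta<1$ when $m\ge3$. Weighted versions of their operator, still for the uniform distribution, appear in \cite{EJ,Kleiner}.

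The {\em Mallows($q$) distribution}, for $q>0$, gives $\pi\in\S_n$ the probability $q^{\inv(\pi)}/[n]_q!$. Here $\inv(\pi)$ is the number of inversions, $[n]_q=1+q+\dots+q^{n-1}$ and $[n]_q!=[1]_q\cdots[n]_q$. Classical pattern avoidance in this model is treated in \cite{BDFKM,Pinsky}. For a consecutive pattern $\sigma$, let $P_n(\sigma,q)$ be the probability of $\S_n(\sigma)$. Crane, DeSalvo and Elizalde \cite[Theorem 3.1]{CDE} proved that the {\em growth rate}
\[\rho(\sigma,q)=\lim_{n\to\infty}P_n(\sigma,q)^{1/n}\]
exists for all $\sigma$ and $q$, and they plotted it for several patterns. Their proof uses Fekete's lemma, which gives neither a rate of convergence nor continuity in $q$. The value $q=1$ is the delicate one, because a Mallows permutation stays near the diagonal for $q<1$ and near the antidiagonal for $q>1$.

We show that, for every pattern of length $m\ge3$,
\[P_n(\sigma,q)=\alpha(\sigma,q)\,\rho(\sigma,q)^n\,(1+O(\theta^n))\]
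uniformly on compact subsets of $(0,\infty)$, and that this formula can be differentiated any number of times (Theorem \ref{thm:main}). In particular $\rho(\sigma,\cdot)$ is $C^\infty$, also at $q=1$. It is analytic for $q\ne1$, and its $k$th Taylor coefficient in $\log q$ is bounded locally uniformly by $(Ck/\log k)^k$ (Theorem \ref{thm:bounds}). The restriction on $m$ is needed, since $\rho(12,q)=\max(0,1-1/q)$.

One might expect $\rho(\sigma,\cdot)$ to be analytic at $q=1$ too. This is false, and the bound above cannot be improved except for the value of $C$. We prove this for the families whose generating functions are computed in \cite{CDE}, which cover all patterns of length $3$ up to symmetry (Theorem \ref{thm:families}). For an arbitrary pattern, we prove it for almost every $u\ge0$ when each occurrence has weight $u$ (Theorem \ref{thm:all}). This identifies the singular set of the two-variable growth rate for every pattern. We do not prove that the particular value $u=0$ is unexceptional for every pattern. Finally, we settle Conjecture 6.2 of \cite{CDE} (Theorem \ref{thm:conj}).

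The singularity is caused by poles at roots of unity accumulating at $q=1$. This mechanism is familiar from small divisor problems; see Marmi and Sauzin \cite{MS}.

\subsection{Preliminaries}

Throughout, $\sigma\in\S_m$ with $m\ge3$, and we put
\[d=m-1,\qquad q=e^{-h},\qquad L_k=\frac{k}{\log(k+2)}.\]
The sequence $L_k$ is increasing. Constants $C$ may depend on $\sigma$ and change from line to line. We use the $q$-binomial coefficients $\binom nk_q$ and the products $(y;q)_n=\prod_{i=0}^{n-1}(1-yq^i)$. For $u\ge0$, let
\[P_n(\sigma,q,u)=\sum_{\pi\in\S_n}u^{c_\sigma(\pi)}\frac{q^{\inv(\pi)}}{[n]_q!},\]
so that $P_n(\sigma,q,0)=P_n(\sigma,q)$. This is positive, since one of the two monotone permutations avoids $\sigma$. The reversal $\sigma^r$ and the complement $\sigma^c$ satisfy
\begin{equation}\label{eq:rev}
P_n(\sigma^r,q,u)=P_n(\sigma^c,q,u)=P_n(\sigma,1/q,u).
\end{equation}

A {\em $j$-cluster} is a permutation covered by $j$ marked occurrences of $\sigma$, each of which overlaps the next. Its length is at most $jd+1$. Let $\gamma_{j,n}(q)$ be the sum of $q^{\inv}$ over the $j$-clusters of length $n$. The cluster method \cite[Theorem 2.3]{CDE} states that
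\begin{equation}\label{eq:cluster}
\sum_{n\ge0}P_n(\sigma,q,1+t)z^n=\Bigl(1-z-\sum_{j\ge1}\sum_n\frac{\gamma_{j,n}(q)}{[n]_q!}\,t^jz^n\Bigr)^{-1}.
\end{equation}

We record three elementary facts about complex $q$. If $f$ is a polynomial with non-negative coefficients, then
\begin{equation}\label{eq:poly}
|f(e^{-h})|\le f(1)\,e^{|h|\deg f}.
\end{equation}
Since $(1-e^{-x})/x$ has no zeros in $|x|\le2$,
\begin{equation}\label{eq:qint}
|[n]_q|\ge n/C\qquad\text{for }|h|\le2/n.
\end{equation}
If $\zeta$ is a primitive $p$th root of unity, where $p$ need not be prime, then
\begin{equation}\label{eq:root}
(\zeta;\zeta)_{p-1}=p.
\end{equation}

\subsection{Outline}

In Section \ref{sec:operator}, we construct a transfer operator that varies continuously up to $q=1$. In Section \ref{sec:growth}, we deduce the asymptotic formula and smoothness. In Section \ref{sec:bounds}, we bound the derivatives of the growth rate. Sections \ref{sec:all} and \ref{sec:families} give the matching lower bounds. In Section \ref{sec:conj}, we prove the monotonicity conjecture.

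\section{The transfer operator with respect to inversion number}\label{sec:operator}

Let $\N=\{0,1,\dots\}$. A {\em code} is a sequence $x\in\N^n$, and $|x|$ is the sum of its entries. Its {\em word} $w$ is defined by letting $w_j$ be the $(x_j+1)$st smallest element of $\N\setminus\{w_1,\dots,w_{j-1}\}$. This is a bijection from codes to words with distinct letters in $\N$, with inverse
\begin{equation}\label{eq:code}
x_j=w_j-\#\{i<j:w_i<w_j\}.
\end{equation}
Put $\Pi(x)=\st(w)$. The {\em truncated differences} of $x$ are the numbers $\max(-m,\min(m,x_i-x_j))$. Part (c) below is the $q$-shuffle of Gnedin and Olshanski \cite{GO}.

\begin{lemma}\label{lem:code}
{\rm(a)} We have $x_j\le w_j<x_j+j$ and $\st(w_i\dots w_j)=\Pi(x_i\dots x_j)$. In particular, $w_i>w_{i+1}$ if and only if $x_i>x_{i+1}$.

{\rm(b)} For $x\in\N^m$, the truncated differences of $x$ determine $\Pi(x)$.

{\rm(c)} If $0<q<1$ and the $x_i$ are independent with $\P(x_i=s)=(1-q)q^s$, then $\Pi(x)$ has the Mallows($q$) distribution.
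\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:code} and the fact that $\N\setminus\{w_1,\dots,w_{i-1}\}$ is order-isomorphic to $\N$.

For (b), let $\iota_a$ be the increasing bijection $\N\to\N\setminus\{a\}$, which adds $1$ to the numbers that are at least $a$. Then $w_j=\iota_{x_1}\circ\dots\circ\iota_{x_{j-1}}(x_j)$. So $w_j-x_j\in[0,d]$ is determined by comparing the $x_i$ with $x_j+s$ for $0\le s<d$. The truncated differences decide these comparisons, and then also the signs of $w_i-w_j$.

For (c), Equation \eqref{eq:code} gives $|x|=\sum_jw_j-\binom n2+\inv(\Pi(x))$. The sum of $q^{\sum w_j-\binom n2}$ over all $n$-element subsets of $\N$ is $1/(q;q)_n$. Hence $\pi$ has probability $(1-q)^nq^{\inv(\pi)}/(q;q)_n$.
\end{proof}

Let $Y_1,Y_2,\dots$ be independent standard exponential variables. For $y\in(0,\infty)^n$, put
\[\Pi_h(y)=\Pi(\lfloor y_1/h\rfloor,\dots,\lfloor y_n/h\rfloor)\quad(h>0),\qquad \Pi_0(y)=\st(y).\]
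Then $\Pi_h(Y_1\dots Y_n)$ is Mallows($e^{-h}$) for every $h\ge0$. On the space $L^2$ of the law of $(Y_1,\dots,Y_d)$, define the bounded operator
\[(Tf)(y_1\dots y_d)=\e\bigl[u^{c_\sigma(\Pi_h(y_1\dots y_dY_1))}f(y_2\dots y_dY_1)\bigr].\]
For $h=u=0$ this is the operator of \cite{EKP}, up to a change of variables and passing to the adjoint. By Lemma \ref{lem:code}(a), for $n\ge d$ we have
\begin{equation}\label{eq:PT}
P_n(\sigma,q,u)=\langle T^{n-d}1,1\rangle,
\end{equation}
and $T^n$ is the integral operator with kernel
\[t_n(y,y')=\e\bigl[u^{c_\sigma(\Pi_h(y\,Y_1\dots Y_{n-d}\,y'))}\bigr].\]
In particular, $K=T^d$ is a Hilbert--Schmidt operator. For each $h_0\ge0$ and almost every $y$, we have $\Pi_h(y)=\Pi_{h_0}(y)$ for all $h\ge0$ close to $h_0$. (For $h_0=0$, use Lemma \ref{lem:code}(a).) Hence $K$ is continuous in $(h,u)\in[0,\infty)\times\mathbb{C}$ in the Hilbert--Schmidt norm.

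When $u=0$ and $h>0$, a code may have no extension avoiding $\sigma$, so we must locate the zeros of $t_n$. Call a word {\em right-open} if it avoids $\sigma$ after a new largest letter is appended, and {\em left-open} if it does so after such a letter is prepended.

\begin{lemma}\label{lem:glue}
{\rm(a)} There is a direction, increasing or decreasing, with the following property. If $v$ is right-open, $v'$ is left-open, and $w$ is a word of length at least $d$, monotone in that direction, whose letters exceed those of $v$ and $v'$, then $vwv'$ avoids $\sigma$.

{\rm(b)} If $v$ has length $d$ and $vab$ avoids $\sigma$, where $a,b$ are letters, then one of $v$, $va$, $vab$, $vba$ is right-open. The mirror statement holds for left-open words.
\end{lemma}

\begin{proof}
(a) By reversal we may assume that $\sigma_1<\sigma_m$. No window meets both $v$ and $v'$. A window meeting $w$ and $v'$ starts higher than it ends, so it is not an occurrence. This leaves the windows ending in $w$. If $\sigma_m\ne m$, take $w$ increasing, so that each of them ends with its maximum. If $\sigma_m=m$, take $w$ decreasing. Then only the window ending at the first letter of $w$ can end with its maximum, and it is not an occurrence because $v$ is right-open.

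(b) Suppose that none of $v$, $va$, $vab$ is right-open. Then $\sigma_m=m$, and all three words end with the pattern $\sigma_1\dots\sigma_d$. Since $d\ge2$, this forces $vab$ to be monotone. It is not increasing, as it would then contain $\sigma$. So it is decreasing and $\sigma=d\dots21m$. No window of $vba$ ends with its maximum, and $vba$ ends with an ascent, so it is right-open.
\end{proof}

\begin{proposition}\label{prop:gap}
For all $h,u\ge0$, the operator $K$ has a nonzero, algebraically simple eigenvalue whose modulus exceeds that of every other eigenvalue.
\end{proposition}

\begin{proof}
Jentzsch's theorem \cite[Theorem V.6.6]{Schaefer} gives this conclusion for any compact integral operator whose kernel is positive almost everywhere. This covers $u>0$, so let $u=0$. Let $A$ be the set of $y\in(0,\infty)^d$ for which $\Pi_h(yY_1Y_2)$ avoids $\sigma$ with positive probability. Define $B$ in the same way using $\Pi_h(Y_1Y_2y)$. The set $A\cap B$ has positive measure because $P_{d+4}(\sigma,q)>0$.

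We claim that, up to null sets, $t_{4d}$ is positive exactly on $A\times B$. It clearly vanishes elsewhere. Given $y\in A$ and $y'\in B$, we have to fill the $3d\ge d+4$ positions between them.

If $h=0$, use Lemma \ref{lem:glue}(b) to extend $y$ to a right-open word and $y'$ to a left-open word, adding at most two letters to each. Fill the other positions as in Lemma \ref{lem:glue}(a). Small perturbations of the inserted letters preserve avoidance, so $t_{4d}(y,y')>0$.

If $h>0$, apply Lemma \ref{lem:glue}(b) to the words of the extended codes. By \eqref{eq:code}, exchanging two adjacent letters of a word changes only the two corresponding entries of its code. So the codes $\lfloor y/h\rfloor$ and $\lfloor y'/h\rfloor$ extend, by at most two entries each, to codes of a right-open and a left-open word. Fill the other positions with $M,2M,3M,\dots$ or its reversal. For large $M$, Lemmas \ref{lem:code}(a) and \ref{lem:glue}(a) show that the resulting word avoids $\sigma$. Every code has positive probability, so the claim follows.

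Thus $K^4=1_AK^41_B$. Exchanging the two factors of a product preserves its nonzero eigenvalues and their algebraic multiplicities. So those of $K^4$ are the same as those of $1_{A\cap B}K^41_{A\cap B}$, to which Jentzsch's theorem applies on $L^2(A\cap B)$. The conclusion for $K^4$ implies the conclusion for $K$.
\end{proof}

\section{Growth rates}\label{sec:growth}

The operator describes only one side of $q=1$. The following crude estimate lets us join the two sides.

\begin{lemma}\label{lem:cumulant}
Let $f:\S_n\to[0,\infty)$ be nonzero, and let $\phi(h)$ be its Mallows($e^{-h}$) expectation. For $k\ge1$ and real $h$,
\[|(\log\phi)^{(k)}(h)|\le C_kn^{2k}\qquad\text{and}\qquad|\phi^{(k)}(h)|\le C_kn^{2k}\phi(h).\]
\end{lemma}

\begin{proof}
We have $\log\phi=\log\sum_\pi f(\pi)e^{-h\inv(\pi)}-\log\sum_\pi e^{-h\inv(\pi)}$. Up to sign, the $k$th derivative of each term is the $k$th cumulant of a random variable with values in $[0,n^2]$. This gives the first bound. The second follows by differentiating $\exp(\log\phi)$.
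\end{proof}

\begin{theorem}\label{thm:main}
Let $\sigma\in\S_m$ with $m\ge3$, and let $u\ge0$. There are positive $C^\infty$ functions $\rho(\sigma,q,u)$ and $\alpha(\sigma,q,u)$ of $q\in(0,\infty)$ with the following property. For every compact interval $J\subset\mathbb{R}$ there is $\theta<1$ such that, for every $k\ge0$,
\begin{equation}\label{eq:main}
\sup_{h\in J}\left|\frac{d^k}{dh^k}\log\frac{P_n(\sigma,e^{-h},u)}{\alpha(\sigma,e^{-h},u)\,\rho(\sigma,e^{-h},u)^n}\right|=O(\theta^n)\qquad(n\to\infty).
\end{equation}
If $\sigma$ is not monotone, one may take $J=\mathbb{R}$. In all cases $\rho(\sigma,q,0)=\rho(\sigma,q)$.
\end{theorem}

\begin{proof}
We begin with $k=0$ and $J=[0,H]$. Let $\lambda$ be the eigenvalue in Proposition \ref{prop:gap}, and let $\Phi$ be its spectral projection. Since $K$ is continuous in $h$, so are $\lambda$ and $\Phi$ \cite[Section IV.3]{Kato}. Integrating the resolvent over a circle that separates $\lambda$ from the rest of the spectrum gives $\|K^j-\lambda^j\Phi\|=O((\theta_0^d|\lambda|)^j)$ with $\theta_0<1$. This holds locally uniformly in $h$, and so uniformly on $J$.

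The operator $T$ commutes with $K$, so it acts on the range of $\Phi$ as a scalar $\rho$ with $\rho^d=\lambda$. By \eqref{eq:PT},
\[P_n=\rho^n\bigl(\alpha+O(\theta_0^n)\bigr),\qquad\alpha=\rho^{-d}\langle\Phi1,1\rangle.\]
Ignoring the $2d$ windows that meet $y$ or $y'$ in the definition of $t_n$, we get
\[|\rho|^n\le\|T^n\|\le\|t_n\|_\infty\le\max(1,u)^{2d}P_{n-d}\qquad(n\ge2d),\]
and so $\alpha\ne0$. Since $P_n>0$, both $\rho$ and $\alpha$ are positive, and they are continuous in $h$. This proves \eqref{eq:main} for $k=0$ on $[0,H]$. If $\sigma\ne12\dots m$, then $K$ tends to the operator with kernel $1$ as $h\to\infty$, and the same argument applies on the compact set $[0,\infty]$. Negative $h$ is covered by \eqref{eq:rev}.

Now assume, as we may, that $J$ has length at least $1$. Let $e_n(h)$ be the logarithm in \eqref{eq:main}, and put
\[\Delta_n=e_{n+1}-2e_n+e_{n-1}=\log P_{n+1}-2\log P_n+\log P_{n-1}.\]
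This is a smooth function of $h\in\mathbb{R}$. In the supremum norm on $J$ we have $\|\Delta_n\|=O(\theta_0^n)$, while $\|\Delta_n^{(2k)}\|=O(n^{4k})$ by Lemma \ref{lem:cumulant}. The Landau--Kolmogorov inequality
\[\|f^{(k)}\|\le C_k\bigl(\|f\|+\|f\|^{1/2}\|f^{(2k)}\|^{1/2}\bigr)\]
gives $\|\Delta_n^{(k)}\|=O(\theta^n)$ with $\theta=\theta_0^{1/3}$. Summation by parts shows that $e_n=\sum_{i>n}(i-n)\Delta_i$. Hence $e_n$ is smooth and satisfies \eqref{eq:main}. Finally, $\log\rho=\log(P_{n+1}/P_n)-e_{n+1}+e_n$ is smooth, and then so is $\log\alpha$.
\end{proof}

Evaluating \eqref{eq:main} at $h=u=0$ gives a statement about the uniform distribution.

\begin{corollary}
For each $k\ge1$, the $k$th cumulants of the number of inversions of uniform elements of $\S_n(\sigma)$ and of $\S_n$ differ by $a_kn+b_k+O(\theta^n)$, where $a_k$ and $b_k$ depend only on $\sigma$ and $k$.
\end{corollary}

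\section{Bounds on the derivatives of $\rho(\sigma,q)$}\label{sec:bounds}

From now on we write
\[R(h,u)=\rho(\sigma,e^{-h},u),\qquad r_k(h,u)=\frac1{k!}\,\partial_h^kR(h,u).\]
We first extend expectations over codes to complex $h$. Let $\Omega_n$ be the union of the disc $|h|<2/n$ and the sector $|\operatorname{Im}h|<\operatorname{Re}h$. It contains the closed disc of radius $1/(2n)$ about every point of $[0,\infty)$.

\begin{lemma}\label{lem:extend}
Suppose that $f:\N^n\to\mathbb{C}$ depends only on the truncated differences and that $|f|\le1$. Then $(1-q)^n\sum_xf(x)q^{|x|}$ extends from $h>0$ to a holomorphic function on $\Omega_n$ bounded by $C^n$.
\end{lemma}

\begin{proof}
In the sector we have $|1-q|\le|h|\int_0^1|q|^s\,ds\le\sqrt2\,(1-|q|)$, which gives the bound $2^{n/2}$.

For the disc, sort $x$ so that $x_{\pi_1}\ge\dots\ge x_{\pi_n}$, listing equal entries by increasing index. Put $g_i=x_{\pi_i}-x_{\pi_{i+1}}$ for $i<n$ and $g_n=x_{\pi_n}$, so that $|x|=\sum_iig_i$. The permutation $\pi$ and the numbers $\min(g_i,m)$ determine whether $(\pi,g)$ comes from a code, and if so they determine $f(x)$. Grouping terms accordingly, we obtain at most $n!(m+1)^n$ terms. Each is a value of $f$ times a product whose $i$th factor is either $(1-q)q^{is}$ with $0\le s<m$, or $q^{im}/[i]_q$. For $|h|<2/n$, this factor is holomorphic and bounded by $C/i$, by \eqref{eq:qint}.
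\end{proof}

\begin{theorem}\label{thm:bounds}
Let $\sigma\in\S_m$ with $m\ge3$.

{\rm(a)} The function $\rho(\sigma,q,u)$ is analytic in $(q,u)$ at every point with $0<q\ne1$ and $u\ge0$.

{\rm(b)} Given $H,U\ge1$, there are a constant $C$ and a bounded convex open set $W\subset\mathbb{C}$ containing $[0,U]$ such that, for $|h|\le H$, all the $r_k(h,u)$ extend holomorphically to $u\in W$ and satisfy
\[|r_k(h,u)|\le(CL_k)^k\qquad(k\ge1).\]
\end{theorem}

\begin{proof}
By \eqref{eq:rev} we may assume that $h\ge0$. The Carleman determinant of $K$ is
\[D(h,u,z)=\sum_{j\ge0}D_j(h,u)z^j,\qquad D_j=\frac{(-1)^j}{j!}\,\e\det\bigl[(1-\delta_{ab})\,t_d(Y^{(a)},Y^{(b)})\bigr]_{a,b=1}^j,\]
where the $Y^{(a)}$ are independent copies of $(Y_1,\dots,Y_d)$. It is entire in $z$, and its zeros are the reciprocals of the nonzero eigenvalues of $K$, with their algebraic multiplicities \cite[Chapter 9]{Simon}. So $R(h,u)^{-d}$ is a simple zero.

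Let $u$ and $z$ range over bounded subsets of $\mathbb{C}$. By Hadamard's inequality, the determinant in $D_j$ is at most $C^jj^{j/2}$ in modulus. For $h>0$ it depends only on the truncated differences of a code of length $dj$, by Lemma \ref{lem:code}. Lemma \ref{lem:extend} now shows that $D_j$ extends holomorphically to $h\in\Omega_{dj}$, with
\[|D_j|\le C^jj^{-j/2}.\]
By continuity, the extension takes the correct value at $h=0$. In particular, $D$ is holomorphic in all three variables when $h$ lies in the sector, and (a) follows from the implicit function theorem.

By Cauchy's estimate, $D$ is smooth in $h\in[0,\infty)$, and
\begin{equation}\label{eq:Dbound}
\frac1{k!}|\partial_h^kD|\le\sum_{j\ge1}(2dj)^kC^jj^{-j/2}\le C^k\sup_{j\ge1}j^{k-j/4}\le(CL_k)^k\qquad(k\ge1).
\end{equation}
For the last step, let $k\ge2$ and write $j=sk/\log k$. The case $s\le1$ is clear. If $s>1$, then $\log j\ge\frac12\log k$, and so $j^{k-j/4}\le(se^{-s/8}k/\log k)^k$.

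A simple dominant eigenvalue persists under small perturbations. So we can choose $W$ such that, for $(h,u)\in[0,H]\times\overline W$, the function $D(h,u,\cdot)$ has a unique zero $z(h,u)$ of least modulus, which is simple and has positive real part. This zero is smooth in $(h,u)$ and holomorphic in $u$, and $z(h,u)^{-1/d}$ extends $R$. By compactness there are $\delta,\delta'>0$, independent of $(h,u)$, such that the closed disc of radius $\delta$ about $z(h,u)$ lies in $\operatorname{Re}z\ge\delta$ and contains no other zero, and $|D|\ge\delta'$ on its boundary.

Fix $h$, $u$ and $k$, and let $\tilde D(s,z)=\sum_{i\le k}\partial_h^iD(h,u,z)s^i/i!$. For complex $s$ with $|s|\le\eps/L_k$, Equation \eqref{eq:Dbound} gives
\[|\tilde D(s,z)-D(h,u,z)|\le\sum_{i\ge1}(C\eps)^i<\delta'\]
on the disc, if $\eps$ is a small constant. By Rouch\'e's theorem, $\tilde D(s,\cdot)$ has a unique zero $\tilde z(s)$ in the disc, and it is holomorphic in $s$. Implicit differentiation shows that $\tilde z(s)$ and $z(h+s,u)$ have the same derivatives at $s=0$ up to order $k$. Cauchy's estimate for $\tilde z(s)^{-1/d}$ gives $|r_k(h,u)|\le\delta^{-1/d}(L_k/\eps)^k$.
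\end{proof}

\section{The singularity at $q=1$ for arbitrary patterns}\label{sec:all}

Define
\[\Gamma(\sigma,u)=\limsup_{k\to\infty}\frac{|r_k(0,u)|^{1/k}}{L_k}.\]
This is finite by Theorem \ref{thm:bounds}, and by \eqref{eq:rev} it is unchanged when $\sigma$ is reversed or complemented. If it is positive, then the bound in Theorem \ref{thm:bounds}(b) is optimal up to the value of $C$, and the Taylor series of the growth rate at $q=1$ has radius of convergence $0$.

We need to know that the clusters of greatest length produce poles whose residues are not too small.

\begin{lemma}\label{lem:residue}
Suppose that $\sigma_1<\sigma_m$. Let $j\ge1$ and $p=jd+1$, and let $\zeta$ be a primitive $p$th root of unity. Then $|\gamma_{j,p}(\zeta)|\ge2^{-p}$.
\end{lemma}

\begin{proof}
Put $a=\sigma_1$ and $b=\sigma_m$, and take $0<q<1$. Let $g_j(y)$ be the sum of $q^{|x|}$ over the codes $x$ of length $jd+1$ with $x_1=y$ whose words have occurrences of $\sigma$ starting at $1,d+1,\dots,(j-1)d+1$. Then $g_0(y)=q^y$, and Lemma \ref{lem:code}(c) gives
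\begin{equation}\label{eq:gammag}
\gamma_{j,p}(q)=(q;q)_p\sum_{y\ge0}g_j(y).
\end{equation}

In the first occurrence we have $w_1=y$ and $w_m=y+b-a+s$ for some $s\ge0$, so that $x_m=y-a+1+s$. The occurrence is then determined by choosing $a-1$ letters below $w_1$, $b-a-1$ letters between $w_1$ and $w_m$, and $m-b$ letters above $w_m$. By \eqref{eq:code}, the sum $x_1+\dots+x_d$ differs from $w_1+\dots+w_d$ by a constant. Summing over the three choices, we find an integer $c$, depending only on $\sigma$, such that
\[g_{j+1}(y)=q^c\binom y{a-1}_q\frac{q^{(m-a)y}}{(q;q)_{m-b}}\sum_{s\ge0}\binom{s+b-a-1}s_qq^{(m-b)s}g_j(y-a+1+s),\]
where the right side is $0$ for $y<a-1$. Write $X=q^y$. By the $q$-binomial theorem, this linear operation sends $X^i$, for $i\ge1$, to
\[\frac{q^{c-i(a-1)}\,X^{i+m-a}}{(q;q)_{m-b}\,(q^{i+m-b};q)_{b-a}}\prod_{l=1}^{a-1}\frac{1-q^{1-l}X}{1-q^l}.\]
This is a polynomial in $X$ of degree $i+d$ without constant term. Its denominator consists of exactly $d$ factors $1-q^l$, with $1\le l<i+d$.

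By induction, $g_j=\sum_{i=1}^pA_i(q)X^i$, where the $A_i$ are rational functions with no pole at $\zeta$. Moreover, $A_p$ is a signed power of $q$ divided by $p-1$ factors of the form $1-q^l$, so $|A_p(\zeta)|\ge2^{1-p}$. Since $\sum_yX^i=1/(1-q^i)$, Equations \eqref{eq:gammag} and \eqref{eq:root} give $\gamma_{j,p}(\zeta)=pA_p(\zeta)$.
\end{proof}

\begin{theorem}\label{thm:all}
For every $\sigma\in\S_m$ with $m\ge3$, we have $\Gamma(\sigma,u)>0$ for almost every $u\ge0$. Consequently, $\rho(\sigma,q,u)$ is analytic in $(q,u)$ at a point of $(0,\infty)\times[0,\infty)$ if and only if $q\ne1$.
\end{theorem}

\begin{proof}
Analyticity at $(1,u)$ would make $\Gamma(\sigma,\cdot)$ vanish on an interval. So the second statement follows from the first and Theorem \ref{thm:bounds}(a). To prove the first, we may assume that $\sigma_1<\sigma_m$. Suppose that $\Gamma(\sigma,u)=0$ on a set of positive measure.

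\medskip\noindent{\bf Moving to $u=1$.}
By Egorov's theorem, $|r_k(0,u)|^{1/k}/L_k\to0$ uniformly on some compact set $E\subset[0,U]\setminus\{1\}$ of positive measure. Take $W$ from Theorem \ref{thm:bounds}, and a disc $|u-1|\le\delta$ inside $W\setminus E$. The functions $\frac1k\log|r_k(0,u)|-\log L_k$ are subharmonic on $W$ and uniformly bounded above, and they tend to $-\infty$ uniformly on $E$. Since $E$ is not polar, its harmonic measure in the connected set $W\setminus E$ has a positive lower bound on the disc. The two-constants theorem \cite[Section 4.3]{Ransford} therefore gives a sequence $\eps_k\to0$ with
\[|r_k(0,u)|\le(\eps_kL_k)^k\qquad(k\ge1,\ |u-1|\le\delta).\]
Write $R(h,1+t)=\sum_j\phi_j(h)t^j$. By Cauchy's formula in $t$,
\begin{equation}\label{eq:phij}
|\phi_j(0)|\le C\delta^{-j},\qquad\frac{|\phi_j^{(k)}(0)|}{k!}\le\delta^{-j}(\eps_kL_k)^k\quad(k\ge1).
\end{equation}

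\medskip\noindent{\bf The structure of $\phi_j$.}
Put $\tilde\gamma_{i,n}=\gamma_{i,n}(q)/[n]_q!$. For $q>0$ we have $\sum_n\tilde\gamma_{i,n}\le d^{i-1}$, which is the number of ways to place the marked occurrences. So for small real $t$, the function \eqref{eq:cluster} has exactly one pole in $|z|<2$, by Rouch\'e's theorem. By Theorem \ref{thm:main}, this pole is $1/R$. Hence
\[R(h,1+t)=\frac1{1-y},\qquad\text{where}\quad y=\sum_{i,n}\tilde\gamma_{i,n}t^i(1-y)^n.\]
Let $j\ge1$ and $p=jd+1$. Solving by iteration expresses $\phi_j$ as an integer combination of products $\tilde\gamma_{i_1,n_1}\cdots\tilde\gamma_{i_s,n_s}$ with $i_1+\dots+i_s=j$. The term $\tilde\gamma_{j,p}$ has coefficient $1$, and in every other product all the $n_l$ are smaller than $p$. Replacing $(1-y)^n$ by $(1+y)^n$ majorizes the integer coefficients, and at $q=1$ the new equation still has a solution analytic at $t=0$. Thus, at $q=1$, the absolute values of the terms of $\phi_j$ add up to at most $e^{O(p)}$.

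Let $M(h)=[2p-1]_q!/(2p-1)!$ and $G=M\phi_j$. In each product $n_1+\dots+n_s\le jd+j<2p$. So multiplying it by $M$ gives a polynomial in $q$ with non-negative coefficients and degree at most $2p^2$. Hence $G$ is entire in $h$, and by \eqref{eq:poly} both $|G|$ and $|M|$ are at most $e^{O(p)}$ for $|h|\le4\pi/p$.

At $h_p=2\pi\mathrm{i}/p$, the number $\zeta=e^{-h_p}$ is a primitive $p$th root of unity. So $M(h_p)=0$, and only $\tilde\gamma_{j,p}$ contributes to $G(h_p)$. By Lemma \ref{lem:residue} and \eqref{eq:root},
\begin{equation}\label{eq:Glower}
|G(h_p)|=\frac{|\gamma_{j,p}(\zeta)\,[p-1]_\zeta!|}{(2p-1)!}\ge\frac{2^{-p}\,|1-\zeta|^{1-p}}{(2p-1)!}\ge e^{-O(p)}p^{-p}.
\end{equation}

\medskip\noindent{\bf The contradiction.}
Let $Q$ be the Taylor polynomial of $\phi_j$ at $h=0$ of degree $N=\lfloor2p\log p\rfloor$. Since $L_N\le2p$, Equation \eqref{eq:phij} gives
\[|Q(h)|\le\delta^{-j}\Bigl(C+\sum_{k\ge1}(8\pi\eps_k)^k\Bigr)\le e^{O(p)}\qquad(|h|\le4\pi/p).\]
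So $G-MQ$ is bounded by $e^{O(p)}$ on this disc, and it vanishes to order greater than $N$ at $0$. By the Schwarz lemma, $|G(h_p)|\le e^{O(p)}2^{-N}$. As $2\log2>1$, this contradicts \eqref{eq:Glower} for large $j$.
\end{proof}

\section{Monotone patterns and non-overlapping patterns starting with a $1$}\label{sec:families}

Theorem \ref{thm:all} does not cover any prescribed value of $u$. We now treat $u=0$ for two families. A pattern is {\em non-overlapping} if two of its occurrences can never share more than one position.

\begin{theorem}\label{thm:families}
Let $m\ge3$. Suppose that $\sigma\in\S_m$ is monotone, or that it is non-overlapping and one of $\sigma_1,\sigma_m$ belongs to $\{1,m\}$. Then $0<\Gamma(\sigma,0)<\infty$. In particular, $\rho(\sigma,q)$ is smooth at $q=1$ but its Taylor series there diverges. This applies to every pattern of length $3$.
\end{theorem}

\begin{proof}
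By symmetry we may assume that $\sigma_1=1$. Write
\[\omega(q,z)=\Bigl(\sum_nP_n(\sigma,q)z^n\Bigr)^{-1}=\sum_{l\ge0}\omega_l(h)z^l,\qquad\omega_l=\frac{s_l(q)}{[l]_q!}.\]
The polynomials $s_l$ are given in \cite[Theorems 2.4 and 2.5]{CDE}; see also \cite{Raw}. For $\sigma=12\dots m$, the nonzero ones are $s_{jm}=1$ and $s_{jm+1}=-1$ for $j\ge0$, and we put $\beta=0$. For non-overlapping $\sigma$, we put $\beta=m-\sigma_m<d$, and the nonzero ones are $s_0=1$ and
\begin{equation}\label{eq:s}
s_{jd+1}=-\bigl(-q^{\inv(\sigma)}\bigr)^j\prod_{i=1}^{j-1}\binom{id+\beta}\beta_q\qquad(j\ge0).
\end{equation}
For $j\ge1$, this is $\pm\gamma_{j,jd+1}(q)$. So in both cases $\pm s_l$ counts a subset of $\S_l$ by inversions. Let $\kappa=1-\beta/d\in(0,1]$. Then $|s_l(1)|\le l^{(1-\kappa)l}$, so \eqref{eq:poly} and \eqref{eq:qint} give
\begin{equation}\label{eq:omegal}
|\omega_l(h)|\le C^ll^{-\kappa l}\qquad(|h|\le1/l).
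\end{equation}

For $1\le q\le2$ we also have $|\omega_l|\le C^l/\lfloor l/m\rfloor!$. This is clear in the monotone case. In \eqref{eq:s}, the numerators of the $q$-binomial coefficients cancel distinct factors of $[jd+1]_q!$ and leave the factors $[d]_q,[2d]_q,\dots,[jd]_q$ untouched. Thus $\omega(q,\cdot)$ is entire for these $q$, and by Theorem \ref{thm:main} it has a simple zero at $1/\rho(\sigma,q)$. So
\begin{equation}\label{eq:zero}
\sum_{l\ge0}\omega_l(h)R(h,0)^{-l}=0\qquad(-\log2\le h\le0).
\end{equation}
By Lemma \ref{lem:cumulant}, this series may be differentiated termwise any number of times.

Suppose that $\Gamma(\sigma,0)=0$, so that $|r_k(0,0)|\le(\eps_kL_k)^k$ with $\eps_k\to0$. Let $p\to\infty$ through integers with $p\equiv1\pmod{md}$, and put
\[\eta=\frac\kappa{20\pi},\qquad\Lambda=2\pi e^{2/\eta},\qquad N=\lfloor\eta p\log p\rfloor,\qquad n=\lfloor3p/2\rfloor.\]
Let $Q$ be the Taylor polynomial of $R(h,0)$ at $0$ of degree $N$. For large $p$ we have $L_N\le\eta p$, so the $k$th term of $Q$ is at most $(\eps_k\eta\Lambda)^k$ on the disc $|h|\le\Lambda/p$, for $k\ge1$. By dominated convergence, $Q\to\rho(\sigma,1)$ uniformly on this disc. Therefore
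\[G(h)=\frac{[n]_q!}{n!}\sum_{l\le n}\omega_l(h)Q(h)^{-l}=\sum_{k\ge0}g_kh^k\]
is holomorphic on the disc, and $|G|\le e^{O(p)}$ there by \eqref{eq:poly}. We estimate $G$ at $h_p=2\pi\mathrm{i}/p$ in two ways.

\medskip\noindent{\bf Upper bound.}
By Cauchy's estimate and the choice of $\Lambda$, the terms with $k>N$ contribute at most $e^{O(p)}p^{-2p}$. For $k\le N$, Equation \eqref{eq:zero} shows that $-g_k$ is the sum over $l>n$ of the coefficients of $h^k$ in $\omega_lQ^{-l}[n]_q!/n!$. Cauchy's estimate on $|h|=1/l$, with \eqref{eq:poly} and \eqref{eq:omegal}, gives
\[|g_kh_p^k|\le\sum_{l>n}(2\pi l/p)^kC^ll^{-\kappa l}.\]
Here $(2\pi l/p)^k\le e^{2\pi lN/p}\le l^{\kappa l/10}$ and $l\ge3p/2$. Adding up all the terms,
\begin{equation}\label{eq:upper}
|G(h_p)|\le e^{O(p)}p^{-1.35\kappa p}.
\end{equation}

\medskip\noindent{\bf Lower bound.}
Let $\zeta=e^{-h_p}$ and $z=1/Q(h_p)$, so that $z\to z_0=1/\rho(\sigma,1)$. The terms with $l<p$ vanish at $h_p$, and $[p+i]_\zeta=[i]_\zeta$. Hence
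\[G(h_p)=\frac{[n-p]_\zeta!}{n!}\,z^p\,\Sigma,\qquad\Sigma=\sum_{i=0}^{n-p}s_{p+i}(\zeta)\frac{z^i}{[i]_\zeta!}.\]
For $i\le p/2$ we have $|[i]_\zeta|\ge2i/\pi$, and so $|G(h_p)|\ge e^{-O(p)}p^{-p}|\Sigma|$.

If $\beta=0$, then $s_{p+i}=-s_ps_{i+1}$, $|s_p(\zeta)|=1$ and $|s_{i+1}(\zeta)|\le1$. By dominated convergence, $|\Sigma|\to|\partial_z\omega(1,z_0)|$, which is positive because the zero is simple.

If $\beta>0$, write $p=jd+1$. Since $\binom{jd+\beta}\beta_\zeta=0$, we have $\Sigma=s_p(\zeta)$, and
\[|\Sigma|=\prod_{i=1}^{j-1}\prod_{l=1}^\beta\frac{|1-\zeta^{id+l}|}{|1-\zeta^l|}\ge2^{-p}\Bigl(\frac p{2\pi m}\Bigr)^{\beta(j-1)}\ge e^{-O(p)}p^{(1-\kappa)p}.\]
Here we used that the numerators are distinct factors of the product \eqref{eq:root}, whose other factors have modulus at most $2$.

In both cases $|G(h_p)|\ge e^{-O(p)}p^{-\kappa p}$, contradicting \eqref{eq:upper}.
\end{proof}

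\begin{remark}
We expect that $\Gamma(\sigma,0)>0$ for every pattern of length at least $3$, but we have no proof. The argument above needs a lower bound on $|\Sigma|$ at one specific value of $z$, and for other patterns we cannot exclude cancellation in this sum.
\end{remark}

\section{Monotonicity for the increasing pattern}\label{sec:conj}

Let $\Des(x)=\{i:x_i>x_{i+1}\}$ be the descent set of a sequence $x$. A random set is {\em stochastically smaller} than another if the two can be coupled so that the first is contained in the second.

\begin{lemma}\label{lem:des}
If $0<q<q'$, then the descent set of a Mallows($q$) permutation in $\S_n$ is stochastically smaller than that of a Mallows($q'$) permutation.
\end{lemma}

\begin{proof}
Let $x$ have $n$ independent letters with law $\mu$ on $\{0,\dots,L\}$. The probability that $\Des(x)$ lies in a given set is a product of complete homogeneous symmetric functions of $\mu$. So the law of $\Des(x)$ is symmetric in the entries of $\mu$, as is well known \cite{Stanley}.

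We claim that moving two entries of $\mu$ closer together, with their sum fixed, makes $\Des(x)$ stochastically larger. By symmetry we may take these entries to be $\mu_0$ and $\mu_1$. Condition on the word obtained from $x$ by identifying the letters $0$ and $1$, whose law is not affected by the move. This word determines the set $I$ of indices $i$ with $x_i,x_{i+1}\in\{0,1\}$, and it determines $\Des(x)\setminus I$. For $S\subseteq I$, the conditional probability that $S\subseteq\Des(x)$ is $0$ if $S$ contains two consecutive integers. Otherwise it is $\tau^{|S|}$, where $\tau=\mu_0\mu_1/(\mu_0+\mu_1)^2$. These probabilities determine the conditional law, which is an instance of Shearer's measure \cite{Shearer}. The move replaces $\tau$ by some $\tau'\ge\tau$. Keeping each descent in $I$ independently with probability $\tau/\tau'$ turns the new law into the old one, which proves the claim.

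If $\mu$ majorizes $\mu'$, then $\mu'$ is reached from $\mu$ by finitely many such moves and permutations of the entries \cite[Lemma 2.B.1]{MOA}. For $q<q'<1$, take $\mu_i$ and $\mu'_i$ proportional to $q^i$ and $(q')^i$. Both sequences decrease, and so does $\mu_i/\mu_i'$, so $\mu$ majorizes $\mu'$. Letting $L\to\infty$ and using Lemma \ref{lem:code}(a) and (c) proves the lemma for $q<q'<1$. The case $q'=1$ follows by continuity. Complementing a permutation complements its descent set and replaces $q$ by $1/q$, which gives the case $1\le q<q'$. The remaining case follows by transitivity.
\end{proof}

Together with Theorem \ref{thm:bounds}, this proves \cite[Conjecture 6.2]{CDE}.

\begin{theorem}\label{thm:conj}
Let $n\ge m\ge3$ and $0<q<q'$. Then
\[P_n(12\dots m,q)<P_n(12\dots m,q')\qquad\text{and}\qquad\rho(12\dots m,q)<\rho(12\dots m,q').\]
\end{theorem}

\begin{proof}
A permutation avoids $12\dots m$ exactly when its descent set meets every run of $d$ consecutive integers in $\{1,\dots,n-1\}$. By Lemma \ref{lem:des}, $P_n$ is non-decreasing in $q$, and hence so is $\rho$. The rational function $P_n$ tends to $0$ as $q\to0$ and to $1$ as $q\to\infty$, so it is strictly increasing.

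By Theorem \ref{thm:bounds}(a), it remains to check that $\rho$ is constant on neither $(0,1)$ nor $(1,\infty)$. Disjoint windows have independent patterns, so $0<\rho\le P_m^{1/m}<1$. This shows that $\rho\to0$ as $q\to0$. For $q>1$, the decreasing permutation has probability $1/[n]_{1/q}!\ge(1-1/q)^n$, so $\rho\to1$ as $q\to\infty$. Neither limit is attained, and the proof is complete.
\end{proof}

\end{document}
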